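\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ew}{\varepsilon}

\title{Computing the longest common prefix of a context-free language from a linear-size test set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Luttenberger, Palenta and Seidl that the longest common prefix of a non-empty context-free language is computable in polynomial time.
First, we describe a sublanguage with linearly many words and show, by one induction on derivation trees, that it has the same longest common prefix as the whole language.
Second, we compute compressed representations of these words directly from the grammar.
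The proof needs no normal form, no analysis of pumped words and no periodicity lemma of Fine and Wilf.
The two structural results behind the original proof follow as by-products, with the bound on the height of derivation trees improved from $4N$ to $3N$ for grammars with $N$ nonterminals.
\end{abstract}

\section{Introduction}

Let $L$ be a non-empty set of words over an alphabet $\Sigma$. Its \emph{longest common prefix} (\textsf{lcp}), written $\bigsqcap L$, is the longest word with which all words of $L$ begin. We want to compute $\bigsqcap L$ from a context-free grammar (CFG) for $L$. This task arises, e.g., when a tree-to-word transducer is normalized so that it produces its output as early as possible. The answer can be exponentially longer than the grammar. It is therefore returned as a \emph{straight-line program} (SLP), i.e., an acyclic CFG with exactly one rule per nonterminal.

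Luttenberger, Palenta and Seidl~\cite{LPS} proved that polynomial time suffices. They first show that the \textsf{lcp} is determined by the derivation trees of height at most $4N$, where $N$ is the number of nonterminals. This step rests on a long case analysis of nested pumping, involving primitive roots, conjugates and the lemma of Fine and Wilf. They then show that any language can be represented by three of its words, and run a fixpoint iteration on such representations. L\"obel, Luttenberger and Seidl~\cite{LLS} extend the result to well-formed bracket languages along the same two steps. We are not aware of any other proof.

Our method is to write down a \emph{test set} $T\subseteq L$ with $\bigsqcap T=\bigsqcap L$. For every nonterminal we fix a shortest word, an \emph{arbitrary} second word, and a context whose left part is as short as possible. Each rule is then tested in the context of its left-hand side, with shortest words substituted for its nonterminals, except that one occurrence may receive the second word. Two words per nonterminal are enough for a simple reason: if $s\neq t$, then the requirement that $sy$ and $ty$ agree up to some position leaves no choice for the continuation $y$ up to that position. So if two contexts of a nonterminal both pass the test with these two words, whatever is known about one of them carries over to the other, provided the left part does not get shorter.

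As an illustration, consider the grammar
\begin{equation}\label{eq:ex}
S\to A\,abaa \qquad\qquad A\to ab\,A\,a\mid\ew
\end{equation}
for $L=\{(ab)^ia^iabaa\mid i\ge0\}$. For $A$ we take the shortest word $\ew$, the second word $aba$ and the context $(\ew,abaa)$. The test set consists of the words
\[
aba\,a\quad(i=0),\qquad aba\,abaa\quad(i=1),\qquad aba\,baaabaa\quad(i=2),
\]
and indeed $\bigsqcap L=aba$. Note that the mismatch appears only in the last of them, where the second word has been substituted into the recursive rule.

The shape of $T$ is borrowed from the test sets for equivalence of morphisms due to Karhum\"aki, Plandowski and Rytter~\cite{KPR,Pla}, as refined by Mayer and Hamza~\cite{MH}. There, too, all but one of the nonterminals in a rule are replaced by fixed words, and test words are assembled along optimal paths. Those test sets serve a different purpose and need cubic size in general, and we use none of their properties. Our Lemma~\ref{lem:exchange} is a variant of the well-known fact that the common prefix of $y$ and $ry$ is a prefix of $r^\omega$ for $r\ne\ew$, which is also basic to~\cite{LPS}. Apart from textbook algorithms, the only result we import is that equality of two SLP-compressed words is decidable in polynomial time. The original proof relies on it as well.

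Section~\ref{sec:test} proves that $T$ has the right \textsf{lcp}, and Section~\ref{sec:alg} computes $T$, which yields the main theorem. The appendix, which is not needed for this, recovers the two structural results of~\cite{LPS}.

\section{Preliminaries}

We write $\ew$ for the empty word, $|w|$ for the length of $w$, and $r^\omega$ for the infinite word $rrr\cdots$. Infinite words are needed only in the appendix. For an integer $n$ and finite or infinite words $u,v$, we write $u\equiv_n v$ if $u$ and $v$ become equal when all letters after the $n$-th are deleted. For $n\le0$ this always holds. Clearly, $\equiv_n$ is an equivalence relation, and it implies $\equiv_m$ for all $m\le n$. For a finite word $x$ we have $xu\equiv_n xv$ iff $u\equiv_{n-|x|}v$. Hence a common left factor may be replaced by any word that is at least as long:
\begin{equation}\label{eq:shift}
xu\equiv_n xv\ \text{ and }\ |x|\le|x'|\qquad\text{imply}\qquad x'u\equiv_n x'v .
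\end{equation}
The next lemma says when a right factor may be replaced.

\begin{lemma}\label{lem:exchange}
Let $s\neq t$ be finite words with $|s|\le|t|$, and let $y,z$ be finite or infinite words. If $sy\equiv_n ty$ and $sz\equiv_n tz$, then $wy\equiv_n wz$ for every finite word $w$ with $|w|\ge|s|$.
\end{lemma}
\begin{proof}
It suffices to show $y\equiv_m z$ for $m=n-|s|$, and we may assume $m>0$. Then $sy$ and $ty$ have the same first $|s|$ letters, so $t=sr$ with $r\neq\ew$. Cancelling $s$ gives $y\equiv_m ry$. By repeatedly prepending $r$ we get $y\equiv_m ry\equiv_m\dots\equiv_m r^my$. In the same way, $z\equiv_m r^mz$. Finally, $r^my\equiv_m r^mz$ because $|r^m|\ge m$.
\end{proof}

A CFG $G=(\Sigma,V,P,S)$ has nonterminals $V$, rules $P$ and axiom $S$. Rules $A\to\ew$ and $A\to B$ are allowed. We set $N=|V|$ and $|G|=\sum_{A\to\alpha\in P}(1+|\alpha|)$. By $L_A$ we denote the set of terminal words derivable from $A$, so that $L(G)=L_S$. The \emph{height} of a derivation tree is the largest number of nonterminals on a path from the root to a leaf. A \emph{context} of $A$ is a pair $(x,y)$ of terminal words with $S\Rightarrow^*xAy$. Throughout, $L(G)\neq\emptyset$. After the usual polynomial-time removal of useless nonterminals, we may thus assume that every $A\in V$ has a context and satisfies $L_A\ne\emptyset$.

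For computing with SLPs (see~\cite{Loh} for a survey) we need one classical result and a standard consequence of it.

\begin{lemma}[Equality of compressed words, \cite{Pla}]\label{lem:slp}
Given two SLPs, it is decidable in polynomial time whether they produce the same word.
\end{lemma}

\begin{corollary}\label{cor:slp}
Given SLPs for words $u_1,\dots,u_k$ with $k\ge1$, an SLP for $\bigsqcap\{u_1,\dots,u_k\}$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
The lengths of the words produced by the nonterminals of an SLP have polynomially many bits and can be computed bottom-up. Using them, we obtain an SLP for the prefix of a given length $n$: descend from the root to the $n$-th letter, and concatenate the symbols branching off to the left, followed by this letter. By Lemma~\ref{lem:slp} we can thus test, for any $n\le\min_i|u_i|$, whether all $u_i$ have the same prefix of length $n$. Binary search finds the largest such $n$.
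\end{proof}

\section{A test set for the LCP of a context-free language}\label{sec:test}

In this section we define the test set and show that it has the same \textsf{lcp} as $L(G)$.

\begin{definition}\label{def:test}
For every nonterminal $A$ choose
\begin{enumerate}
\item a shortest word $s_A\in L_A$;
\item a word $t_A\in L_A$, which differs from $s_A$ unless $L_A=\{s_A\}$;
\item a context $(x_A,y_A)$ of $A$ with $|x_A|$ minimal, where $(x_S,y_S)=(\ew,\ew)$.
\end{enumerate}
Let $\sigma$ be the morphism that fixes the terminals and maps each nonterminal $A$ to $s_A$. Let
\[
U_A=\{s_A,t_A\}\ \cup\ \{\sigma(\alpha)\mid A\to\alpha\in P\}\ \cup\ \{\sigma(\beta)\,t_B\,\sigma(\gamma)\mid A\to\beta B\gamma\in P,\ B\in V\}.
\]
The \emph{test set} for these choices is $T=\bigcup_{A\in V}x_A\,U_A\,y_A$.
\end{definition}

As $U_A\subseteq L_A$, the test set is a non-empty subset of $L(G)$. It has at most $|G|+2N$ elements.

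\begin{theorem}\label{thm:test}
Every test set $T$ of $G$ satisfies $\bigsqcap T=\bigsqcap L(G)$.
\end{theorem}
\begin{proof}
Let $\pi=\bigsqcap T$, and write $\equiv$ for $\equiv_{|\pi|}$. Thus $u\equiv\pi$ means that $u$ begins with $\pi$, and this holds for all $u\in T$. We show by induction on the height of a derivation tree of $w$ from $A$ that
\[
x_A\,w\,y_A\equiv\pi\qquad\text{for all $A\in V$ and $w\in L_A$.}
\]
The theorem follows by taking $A=S$, since $T\subseteq L(G)$.

Let $A\to X_1\cdots X_k$ with $X_i\in V\cup\Sigma$ be the rule at the root, and let $w=w_1\cdots w_k$ be the corresponding factorization. We insert the $w_i$ one at a time, from left to right:
\[
u_i=x_A\,w_1\cdots w_i\,\sigma(X_{i+1}\cdots X_k)\,y_A\qquad(0\le i\le k).
\]
Since $u_0\in T$ and $u_k=x_Awy_A$, it suffices to prove $u_i\equiv u_{i-1}$ for $1\le i\le k$.

If $w_i=\sigma(X_i)$, the two words are equal. This covers all terminals $X_i$, and hence the base case. Otherwise $X_i$ is a nonterminal $B$ with $L_B\neq\{s_B\}$, so $t_B\ne s_B$. Set
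\[
x=x_A\,w_1\cdots w_{i-1},\qquad \hat x=x_A\,\sigma(X_1\cdots X_{i-1}),\qquad y=\sigma(X_{i+1}\cdots X_k)\,y_A .
\]
Then
\[
\hat x\,s_B\,y\equiv\hat x\,t_B\,y\qquad\text{and}\qquad x_B\,s_B\,y_B\equiv x_B\,t_B\,y_B\equiv x_B\,w_i\,y_B ,
\]
because the first four of these words are in $T$ and the induction hypothesis applies to the fifth. Moreover, $|x_B|\le|\hat x|$ since $(\hat x,y)$ is a context of $B$, and $|\hat x|\le|x|$ since $\sigma$ substitutes shortest words. By~\eqref{eq:shift} we may therefore replace both $\hat x$ and $x_B$ by $x$:
\[
x\,s_B\,y\equiv x\,t_B\,y\qquad\text{and}\qquad x\,s_B\,y_B\equiv x\,t_B\,y_B\equiv x\,w_i\,y_B .
\]
Now Lemma~\ref{lem:exchange}, with $s=xs_B$, $t=xt_B$ and $z=y_B$, allows us to exchange $y$ and $y_B$ behind any word of length at least $|xs_B|$. As $|w_i|\ge|s_B|$, we obtain
\[
u_i=x\,w_i\,y\ \equiv\ x\,w_i\,y_B\ \equiv\ x\,s_B\,y_B\ \equiv\ x\,s_B\,y=u_{i-1}.\qedhere
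\]
\end{proof}

While the second words are arbitrary, the contexts have to be chosen with care:

\begin{example}
Let $S\to aA\mid aaA$ and $A\to aa\mid ab\mid bb$, and choose $s_A=aa$, $t_A=ab$, $s_S=aaa$ and $t_S=aab$. With the context $(aa,\ew)$ for $A$, all test words would begin with $aa$. The minimal context $(a,\ew)$ contributes the word $abb$ and gives the correct \textsf{lcp} $a$.
\end{example}

\section{Small representations of the test set}\label{sec:alg}

It remains to make the choices of Definition~\ref{def:test} efficiently. We store all words as nonterminals of one growing SLP, so that a concatenation of words already stored costs one new rule.

\begin{lemma}\label{lem:compute}
SLPs for words $s_A,t_A,x_A,y_A$ $(A\in V)$ as in Definition~\ref{def:test} can be computed in polynomial time.
\end{lemma}
\begin{proof}
\textbf{1.} Cutting out the repetition of a nonterminal on a path of a derivation tree does not lengthen the derived word. So some shortest word of $L_A$ has a tree of height at most $N$. For $h=1,\dots,N$ and all $A$ we compute a shortest word derivable from $A$ with height at most $h$, if there is one. To this end, we substitute the words of round $h-1$ into those rules for $A$ for which they are all available, and keep a shortest result. This only requires comparing lengths bounded by $|G|^h$, and it adds one SLP rule. Round $N$ yields $s_A$.

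\textbf{2.} Start with $t_A:=s_A$ for all $A$, and let $U_A$ always refer to the current values. As long as there are a nonterminal $A$ with $t_A=s_A$ and a word $u\in U_A\setminus\{s_A\}$, set $t_A:=u$. This preserves $t_A\in L_A$. There are at most $N$ updates. Each adds one SLP rule and is found by $O(|G|)$ equality tests (Lemma~\ref{lem:slp}).

At the end, let $W=\{A\in V\mid t_A=s_A\}$. For $A\in W$ we have $U_A=\{s_A\}$. Hence every rule $A\to\alpha$ satisfies $\sigma(\alpha)=s_A$. Furthermore, if $\alpha=\beta B\gamma$ with $B\in V$, then $\sigma(\beta)t_B\sigma(\gamma)=\sigma(\beta)s_B\sigma(\gamma)$, i.e., $B\in W$. By induction on derivation trees, $L_A=\{s_A\}$ for all $A\in W$, as required.

\textbf{3.} Consider the graph on $V$ that has, for every rule $A\to\beta B\gamma$ with a marked occurrence of $B\in V$, an edge from $A$ to $B$ with label $(\beta,\gamma)$ and weight $|\sigma(\beta)|$. A path from $S$ to $A$ with labels $(\beta_1,\gamma_1),\dots,(\beta_l,\gamma_l)$ yields the context
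\[
\bigl(\sigma(\beta_1\cdots\beta_l),\ \sigma(\gamma_l\cdots\gamma_1)\bigr)
\]
of $A$, and the length of its left part is the weight of the path. Conversely, let $(x,y)$ be any context of $A$. In a derivation tree of $xAy$, the branch to the leaf $A$ gives a path with $\beta_1\cdots\beta_l\Rightarrow^*x$, hence of weight at most $|x|$. We can thus read off $(x_A,y_A)$ from a path of minimal weight without repeated vertices, which Dijkstra's algorithm finds in polynomial time. For $A=S$ this path is empty.
\end{proof}

The main theorem is now immediate.

\begin{theorem}\label{thm:main}
Given any context-free grammar $G$ with $L(G)\neq\emptyset$, an SLP for $\bigsqcap L(G)$ can be computed in deterministic polynomial time.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:compute} provides SLPs for the at most $|G|+2N$ words of a test set $T$. Corollary~\ref{cor:slp} yields an SLP for $\bigsqcap T$, which equals $\bigsqcap L(G)$ by Theorem~\ref{thm:test}.
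\end{proof}

\begin{remark}
Reversing all right-hand sides gives the same result for the longest common suffix. Note also that Lemma~\ref{lem:slp} cannot be avoided, as it follows from Theorem~\ref{thm:main} for languages of at most two words: for a fresh letter $\#$, the \textsf{lcp} of $\{u\#,v\#\}$ has length $|u|+1$ iff $u=v$.
\end{remark}

For comparison, we run the algorithm on the grammar with which~\cite{LPS} illustrates the fixpoint iteration.

\begin{example}
Let $S\to A\,ababaac$ and $A\to ab\,A\,abaab\mid ab\,A\,abaac\mid\ew$. We find $s_A=\ew$, $t_A=ababaab$ and $(x_A,y_A)=(\ew,ababaac)$, so that
\[
U_A=\{\ew,\ ababaab,\ ababaac,\ ab\,t_A\,abaab,\ ab\,t_A\,abaac\}.
\]
As $U_S=\{y_A,t_Ay_A\}$, the test set is $T=U_Ay_A$. Its first three words begin with $ababaa$ and the other two with $ababab$. Hence $\bigsqcap L(G)=ababa$.
\end{example}

\section{Conclusion}

The longest common prefix of a non-empty context-free language is that of at most $|G|+2N$ words, which are built from two words and one context per nonterminal. The only combinatorial fact behind this is that two different words determine every continuation on which they agree. Since the test words have small SLPs, polynomial time follows. Our argument uses that a nonterminal contributes one contiguous factor to the derived word, so it does not settle the question raised in~\cite{LPS} for more expressive grammars.

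\appendix
\section{Appendix}

We derive the two structural results of~\cite{LPS} from the above.

\subsection{Derivation trees of bounded height}

\begin{corollary}
Let $\hat L$ consist of the words of $L(G)$ that have a derivation tree of height at most $3N$. Then $\bigsqcap\hat L=\bigsqcap L(G)$.
\end{corollary}
\begin{proof}
Consider the choices made in Lemma~\ref{lem:compute}. Each $s_A$ has a tree of height at most $N$. By induction on $j$, the word $t_A$ set in the $j$-th update has a tree of height at most $N+j\le2N$. So every word of $U_A$ has a tree of height at most $2N+1$. The path defining $(x_A,y_A)$ puts at most $N-1$ nonterminals above this tree, and the subtrees branching off the path have height at most $N$. Thus $T\subseteq\hat L\subseteq L(G)$, and Theorem~\ref{thm:test} applies.
\end{proof}

For general CFGs this bound is optimal up to an additive constant. Stretch the grammar~\eqref{eq:ex} to $S\to A_1\,abaa$, $A_j\to A_{j+1}$ for $1\le j<N-1$, and $A_{N-1}\to ab\,A_1\,a\mid\ew$. The only tree of $(ab)^ia^iabaa$ then has height $1+(i+1)(N-1)$. As a word with $i\ge2$ is needed, height $3N-2$ is necessary.

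\subsection{Equivalent subsets of three words}

As in the corresponding statement for suffixes in~\cite{LLS}, the second word can again be chosen freely.

\begin{corollary}
Every non-empty $L\subseteq\Sigma^*$ has a subset $L'$ of at most three words such that $\bigsqcap(L'z)=\bigsqcap(Lz)$ for all $z\in\Sigma^*$.
\end{corollary}
\begin{proof}
We may assume $|L|\ge2$. Let $s$ be a shortest word of $L$, and let $t$ be any other word of $L$. If $t=sr$, set $y=r^\omega$, so that $sy=ty$. Otherwise $s$ and $t$ differ within their first $|s|$ letters, and we set $y=\ew$. In both cases, $sz\equiv_n tz$ implies $sy\equiv_n ty$ for all $z$ and $n$.

Among the $v\in L$ with $vy\neq sy$, choose one for which the \textsf{lcp} of $vy$ and $sy$ is shortest. If there is none, let $v=s$. Then $vy\equiv_n sy$ implies $wy\equiv_n sy$ for all $w\in L$. Set $L'=\{s,t,v\}$.

Now let $z\in\Sigma^*$ and $n=|\bigsqcap(L'z)|$. Then $sz\equiv_n tz$, and thus $sy\equiv_n ty$. Lemma~\ref{lem:exchange} gives $wy\equiv_n wz$ for all $w\in L$. In particular, $vy\equiv_n vz\equiv_n sz\equiv_n sy$. Therefore $wz\equiv_n wy\equiv_n sy\equiv_n sz$ for all $w\in L$, i.e., every word of $Lz$ begins with $\bigsqcap(L'z)$.
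\end{proof}

\end{document}
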